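# Solitons and black holes with generalized Higgs fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static spherically symmetric Einstein–Yang–Mills–Higgs (EYMH) fields are studied for an arbitrary compact gauge group and an arbitrary Higgs representation. The classification of Künzle and Oliynyk is extended to Higgs fields that are invariant only up to a global internal transformation, and the resulting radial equations are solved globally. At weak gravitational coupling, every rotation action that admits a regular centre and every Higgs vacuum compatible with finite mass give a smooth solution with a regular centre, as well as a non-degenerate black hole of each horizon radius. These solutions minimize the ADM mass, and an algebraic condition ensures that they are non-abelian when the horizon is small or absent. An explicit criterion for the existence of black holes holds at any coupling. The existence of the gravitating sphalerons of the $SU(2)$ doublet theory is also proved.

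## 1 Introduction

A Yang–Mills field is a connection on a principal bundle with compact structure group $G$, and a generalized Higgs field is a section of the bundle associated to some representation $V$ of $G$. A space-time symmetry can usually be lifted to these bundles in several ways. Brodbeck [2] classified the lifts to the principal bundle. Künzle and Oliynyk [1] found the invariant Higgs fields for each lift. They showed that the static spherically symmetric EYMH equations reduce to a system of ordinary differential equations which is consistent away from its singular points. They left open the behaviour at those points and the existence of global solutions, and they noted that the $SU(2)$ doublet falls outside their classification.

Global solutions are known mostly from numerical work. This includes gravitating monopoles and their black holes for $SU(2)$ [4,5] and for some larger groups [8,9], and the doublet solutions of Greene, Mathur and O'Neill [7]. The published existence proofs known to us concern $SU(2)$ with an adjoint Higgs field and one of two limiting potentials. Breitenlohner, Forgács and Maison [6] treat infinite Higgs mass, where the centre is a conical singularity. Oliynyk [10] treats the zero potential by perturbing the explicit BPS monopole. For general gauge groups there are local results at the singular points [11] and global results with a negative cosmological constant [12], both without a Higgs field.

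We have two aims. The first is to enlarge the classification of [1] so that it includes the doublet (Theorem 1). The second, and principal, aim is to prove that the reduced equations have global solutions, with no restriction on the group or the representation, and for irregular as well as regular actions. The main result is Theorem 2. Theorem 3 adds solutions of sphaleron type.

The Lagrangian will be
$$\mathcal L=\frac{R}{4\epsilon}-\frac14\langle F_{\alpha\beta},F^{\alpha\beta}\rangle-\frac12\langle D_\alpha\Phi,D^\alpha\Phi\rangle-W(\Phi).\tag{1}$$
Here $\epsilon$ is $4\pi$ times Newton's constant. The Lie algebra $\mathfrak g$ and the finite-dimensional real representation $(\rho,V)$ carry invariant inner products; a complex representation is regarded as a real one. The potential is smooth and $G$-invariant, and for some $R_0>0$
$$W\ge0,\qquad \langle\nabla W(\phi),\phi\rangle\ge0\quad\text{for }|\phi|\ge R_0 .\tag{2}$$
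This covers $W=0$ and all nonnegative invariant quartic potentials with a definite leading term.

In flat space, symmetric monopoles and sphalerons are obtained by minimizing the energy [13,14,15]. The idea of eliminating the metric and minimizing the ADM mass is due to van Nieuwenhuizen, Wilkinson and Perry [3]. The obstacle is that the mass is not coercive: an arbitrarily steep layer at radius $r$ costs no more than about $r/2$. We minimize a modified, coercive mass and then show by two comparison arguments that the modification is never active.

Section 2 contains the classification. Section 3 gives the radial equations and the regularity of their solutions at the singular points. Global solutions are constructed in section 4.

## 2 Classifying symmetric Higgs fields

Let a Lie group $K$ act by automorphisms on a principal $G$-bundle $P$ over $M$. We regard a Higgs field as a map $\Phi:P\to V$ with $\Phi(pg)=\rho(g)^{-1}\Phi(p)$, and put
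$$\Pi(p,q)=\langle\Phi(p),\Phi(q)\rangle .$$
The quantities $|\Phi|^2$ and $\langle D_\alpha\Phi,D_\beta\Phi\rangle$ and the current $\langle\rho(\xi)\Phi,D_\alpha\Phi\rangle$ are values on the diagonal of $\Pi$ and its derivatives. It is therefore natural to ask for invariance of $\Pi$ rather than of $\Phi$.

Let $\mathcal H$ be the group of orthogonal maps of $V$ that commute with $\rho(G)$. Given a homomorphism $\mu:K\to\mathcal H$, we call $\Phi$ *$\mu$-symmetric* if
$$\Phi(kp)=\mu(k)\Phi(p).\tag{3}$$
For the doublet this is the familiar use of custodial symmetry [16].

Clearly (3) makes $\Pi$ invariant. The converse is the usual Gram matrix argument. If $\Pi$ is invariant, the rule $\sum t_i\Phi(p_i)\mapsto\sum t_i\Phi(kp_i)$ preserves norms. It thus defines an orthogonal map $\mu(k)$ of the $G$-invariant span of $\Phi(P)$, which we extend by the identity on the orthogonal complement. Then $\mu$ is a smooth homomorphism. It commutes with $\rho$ because the actions of $K$ and $G$ on $P$ commute.

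Suppose now that $K$ is compact and $M=\tilde M\times K/K_0$. By [2] (see also [1, section 4]) the action is described by a homomorphism $\lambda:K_0\to G$, the centralizer $Z$ of its image, and the principal $Z$-bundle
$$\tilde Q=\{q\in P|_{\tilde M}:\ hq=q\lambda(h)\ \text{for all } h\in K_0\}.$$
Each point of $P$ has the form $kqg$ with $q\in\tilde Q$. The only ambiguity is $(k,q,g)\mapsto(kh,qz,(z\lambda(h))^{-1}g)$ with $h\in K_0$, $z\in Z$. A $\mu$-symmetric field with restriction $\phi$ to $\tilde Q$ must satisfy $\Phi(kqg)=\mu(k)\rho(g)^{-1}\phi(q)$. This formula is unambiguous exactly when
$$\phi(qz)=\rho(z)^{-1}\phi(q),\qquad \mu(h)\rho(\lambda(h))\phi(q)=\phi(q).\tag{4}$$

For the doublet a weaker assumption suffices. Let $G=SU(2)$ act on $V=\mathbb H$ by left multiplication. Where $\Phi\ne0$ write $\Phi=|\Phi|y$. With $\omega$ the connection form, the current is $|\Phi|^2\langle\xi,dy\,y^{-1}+\omega\rangle$. If $\omega$, $|\Phi|$ and the current are invariant, then so is $dy\,y^{-1}$. Hence $y(p)^{-1}y(kp)$ is locally constant in $p$, and if it is constant then $\Pi$ is invariant. We have proved:

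**Theorem 1.**

1. *For any action of $K$ by automorphisms, $\Pi$ is invariant if and only if $\Phi$ is $\mu$-symmetric for some $\mu:K\to\mathcal H$.*
2. *If $K$ is compact and $M=\tilde M\times K/K_0$, the $\mu$-symmetric fields correspond bijectively to the maps $\phi:\tilde Q\to V$ satisfying (4).*
3. *Let the connection be invariant. An $SU(2)$ doublet with invariant norm and current, for which $\{\Phi\neq0\}$ is connected, is $\mu$-symmetric for some $\mu$.*

Theorem 1 of [1] is part 2 with $\mu$ trivial.

## 3 Spherically symmetric field equations

### 3.1 The radial equations

From now on $K=SU(2)$ and $K_0=U(1)$. We fix $\lambda$ and $\mu$, and assume that $W$ is invariant under $\mu(K)$. Let $\tau_1,\tau_2,\tau_3$ be a basis of $\mathfrak{su}(2)$ with $[\tau_1,\tau_2]=\tau_3$ cyclically and with $\tau_3$ generating $K_0$. Put $\Lambda_3=\lambda'(\tau_3)$, $\mu_i=\mu'(\tau_i)$, $J=\operatorname{ad}\Lambda_3$ and
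$$\mathfrak z=\ker J,\qquad X=\ker(J^2+1),\qquad V_0=\ker(\rho(\Lambda_3)+\mu_3).$$
Thus $\mathfrak z$ is the Lie algebra of $Z$.

As in [1] we consider static, purely magnetic fields in the radial gauge:
$$ds^2=-NS^2dt^2+N^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad N=1-2m/r,$$
$$A=a\,d\theta+(Ja\sin\theta+\Lambda_3\cos\theta)\,d\varphi,\qquad \Phi=\mu(k)\phi,\qquad k=e^{\varphi\tau_3}e^{\theta\tau_1}.\tag{5}$$
Here $S>0$, and $u=(a,\phi)$ is a function of $r$ with values in $X\times V_0$. Define
$$\hat F(a)=[a,Ja]-\Lambda_3,\qquad L(a)=\rho(a)+\mu_1,\qquad \tilde L(a)=\rho(Ja)+\mu_2 .$$
Then
$$F=dr\wedge(a'd\theta+Ja'\sin\theta\,d\varphi)+\hat F(a)\sin\theta\,d\theta\wedge d\varphi,$$
$$D\Phi=\mu(k)\bigl(\phi'dr+L(a)\phi\,d\theta+\tilde L(a)\phi\,\sin\theta\,d\varphi\bigr).$$
The orthogonal map $\exp\frac\pi2(\rho(\Lambda_3)+\mu_3)$ takes $L(a)\phi$ to $\tilde L(a)\phi$. The energy density is therefore $(NT+U)/r^2$, where
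$$T=|a'|^2+\tfrac12r^2|\phi'|^2,\qquad U=\frac{|\hat F(a)|^2}{2r^2}+|L(a)\phi|^2+r^2W(\phi).$$

The Lagrangian (1) reduces to $S(m'/\epsilon-NT-U)$, and the field equations are
$$m'=\epsilon(NT+U),\qquad S'=2\epsilon ST/r,\tag{6}$$
$$2(SNa')'=S\nabla_aU,\qquad (r^2SN\phi')'=S\nabla_\phi U,\tag{7}$$
$$\gamma(\xi):=2\langle a',[\xi,a]\rangle+r^2\langle\phi',\rho(\xi)\phi\rangle=0\qquad(\xi\in\mathfrak z).\tag{8}$$
The constraint (8) comes from varying the radial component of $A$.

These equations imply the full ones. The Yang–Mills and Higgs equations of a symmetric field are themselves symmetric, so it suffices to test them against symmetric variations [18]. The time component of the Yang–Mills equation vanishes identically, and the angular Einstein equation follows from the Bianchi identity. For trivial $\mu$ this is the system of [1], in a different normalization.

From (6) we obtain
$$(rSN)'=S(1-2\epsilon U),\qquad (Sm)'=\epsilon S(T+U).\tag{9}$$

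Let $\mathcal Z=\{z\in X:\hat F(z)=0\}$. Each $z\in\mathcal Z$ defines an extension $\lambda_z:SU(2)\to G$ of $\lambda$, by $(\tau_1,\tau_2,\tau_3)\mapsto(z,Jz,\Lambda_3)$. It also defines a representation $k\mapsto\rho(\lambda_z(k))\mu(k)$ on $V$. On $V_0$ the Casimir operator $\Gamma_z=-L(z)^2-\tilde L(z)^2$ has eigenvalues $\ell(\ell+1)$ with integer spins $\ell\ge0$, and $\langle\phi,\Gamma_z\phi\rangle=2|L(z)\phi|^2$.

**Lemma 1.**

1. *$|a|^2\le|\Lambda_3|^2+|\Lambda_3||\hat F(a)|$. In particular $\hat F$ is proper and $\mathcal Z$ is compact.*
2. *Let $\hat F'_z$ be the differential of $\hat F$ at $z\in\mathcal Z$. The operator $B_z=\frac12\hat F_z'^*\hat F'_z$ has kernel $[\mathfrak z,z]$, and its other eigenvalues are at least $2$.*
3. *There are $d_0,C>0$ such that, for $z\in\mathcal Z$, $b\perp[\mathfrak z,z]$, $|b|\le d_0$ and $0\le t\le1$,*
$$|b|\le|\hat F(z+b)|,\qquad 2|b|\le(1+C|b|)|\hat F(z+b)|,$$
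$$|\hat F(z+tb)|\le t(1+C|b|)|\hat F(z+b)|.$$

*Proof.* The first part follows from $\langle\hat F(a),\Lambda_3\rangle=|a|^2-|\Lambda_3|^2$.

For the second, split $\mathfrak g$ orthogonally into real irreducible modules under $\lambda_z$. Only those of integer spin $\ell\ge1$ meet $X$. Each of these meets $\mathfrak z$ in a line $\mathbb R\xi$. It meets $X$ in the plane with orthogonal basis $b_0=[\xi,z]$, $Jb_0$, where $|b_0|^2=\frac12\ell(\ell+1)|\xi|^2$. From $\hat F_z'b=[b,Jz]+[z,Jb]$ we get
$$\hat F_z'b_0=0,\qquad \hat F_z'Jb_0=(\operatorname{ad}_z^2+\operatorname{ad}_{Jz}^2)\xi=-\ell(\ell+1)\xi .$$
So $B_z$ has eigenvalues $0$ and $\ell(\ell+1)$ on this plane.

The third part follows from $|\hat F_z'b|\ge2|b|$ and $\hat F(z+tb)=t\hat F_z'b+t^2[b,Jb]$. ∎

### 3.2 Regularity at the centre

For $z\in\mathcal Z$ put $b=a-z$. A gauge transformation by $\lambda_z(k)$ turns (5) into
$$A=\operatorname{Ad}_{\lambda_z(k)}(b\,d\theta+Jb\sin\theta\,d\varphi),\qquad \Phi=\rho(\lambda_z(k))\mu(k)\phi .\tag{10}$$
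These fields are smooth functions of $x=r\,k\cdot e_3\in\mathbb R^3\setminus\{0\}$, and $x^iA_i=0$. This is the analogue of Witten's ansatz for a general group; in flat space it goes back to [17].

**Proposition 1.** *Let a solution of (6)–(8) on $(0,r_1]$ satisfy $\inf N>0$ and $N\le1$, and let $\phi$ be bounded. Then $a$ tends to some $z\in\mathcal Z$ as $r\to0$. The metric and the fields (10) extend smoothly to $x=0$.*

*Proof.* **Step 1: first bounds.** Since $0\le m<r/2$, we have $\int_0^r(T+U)\le Cr$, and so $\int_0^r|a'|\le Cr$. Thus $a=z+b$ with $b=O(r)$. Integrability of $U$ gives $\hat F(z)=0$. Hence $U$ is bounded, and (7) reads
$$S^{-1}(SNb')'=r^{-2}B_zb+O(1),\qquad S^{-1}(r^2SN\phi')'=\Gamma_z\phi+O(r).\tag{11}$$
The function $S$ is nondecreasing. The flux $r^2SN\phi'$ has a limit at $0$, and this limit vanishes because $r^2|\phi'|^2$ is integrable. Integrating the second equation therefore gives $\phi'=O(1/r)$.

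**Step 2: decay.** By (9), $r(SN)'/S=1-N-2\epsilon U$. So for real $\kappa$,
$$S^{-1}(SN(r^\kappa)')'=\kappa\bigl(1+(\kappa-2)N-2\epsilon U\bigr)r^{\kappa-2},\tag{12}$$
$$S^{-1}(r^2SN(r^\kappa)')'=\kappa\bigl(1+\kappa N-2\epsilon U\bigr)r^{\kappa}.\tag{13}$$

Let $f$ be a component of $b$ along an eigenvector of $B_z$ with eigenvalue $\beta\ge2$. By (12) the operator $S^{-1}(SN\,\cdot\,')'-\beta r^{-2}$ takes $r^{7/4}$ to a function at most $-\frac14r^{-1/4}$. It takes $f$ to a bounded function. Since $f(0)=0$, the maximum principle gives $|f|\le Cr^{7/4}$.

For the components in the kernel of $B_z$ we use the constraint (8). It gives $\langle b',[\xi,z]\rangle=O(r|b'|+r)$, so these components are $O(r^2)$.

Next let $f$ be a component of $\phi$ with $\Gamma_z$-eigenvalue $\beta\ge2$. By (13) the operator $S^{-1}(r^2SN\,\cdot\,')'-\beta$ takes $r^{3/4}$ to a function at most $-\frac{11}{16}r^{3/4}$. As $U$ is bounded, it takes $r^{-s}$ to a negative function for small $s>0$. The maximum principle gives $|f|\le Cr^{3/4}+tr^{-s}$ for all $t>0$, with $C$ independent of $t$. Hence $|f|\le Cr^{3/4}$. The components in $\ker\Gamma_z$ have bounded derivatives, by integration of (11). So $\phi=\phi_0+O(r^{3/4})$ with $\Gamma_z\phi_0=0$.

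Equation (11) now gives, component by component,
$$b''=O(|b'|/r+r^{-1/4}),\qquad \phi''=O(|\phi'|/r+r^{-5/4}).$$
The mean value theorem and Gronwall's inequality on $[r/2,r]$ yield
$$b^{(j)}=O(r^{7/4-j}),\qquad(\phi-\phi_0)^{(j)}=O(r^{3/4-j})\qquad(j\le2).$$
Consequently $T$, $U$ and $1-N$ are $O(r^{3/2})$. Also $S(0)>0$, and $N'$ and $S'$ are $O(r^{1/2})$.

**Step 3: smoothness.** The inverse spatial metric $\delta^{ij}-(1-N)x^ix^j/r^2$ and the lapse $S\sqrt N$ are now $C^1$ functions of $x$. The fields $A$ and $\Phi$ are continuous. The pair $\Psi=(F,D\Phi)$ is $O(r^{-1/4})$ with first derivatives $O(r^{-5/4})$, so it lies in $L^6\cap W^{1,2}$ near $0$.

The Bianchi identities and the field equations form a first order elliptic system
$$(d+d^*)\Psi=\mathcal R ,$$
where $d^*$ belongs to the spatial metric. The right side is affine in $\Psi$. It depends smoothly on $A$, $\Phi$, the spatial metric, the lapse and the gradient of the lapse.

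We use the standard interior estimates for such systems [19, ch. 6]. For a $C^1$ metric, a $W^{1,2}$ solution with right side in $L^6$ lies locally in $W^{1,6}$. If moreover the coefficients and the right side are $C^{j,1/2}$, the solution is $C^{j+1,1/2}$. The first statement gives $\Psi\in W^{1,6}\subset C^{0,1/2}$.

Suppose that $\Psi\in C^{j,1/2}$. The radial gauge formula $A_l(x)=\int_0^1t\,x^iF_{il}(tx)\,dt$ gives $A\in C^{j,1/2}$. Then $d\Phi=D\Phi-\rho(A)\Phi$ gives $\Phi\in C^{j+1,1/2}$.

On the $x^3$-axis, $T/r^2$ and $U/r^2-W$ are quadratic forms in the components of $\Psi$. So $T/r^2$ and $U/r^2$ extend to even $C^{j,1/2}$ functions of $r$. By (6), $S$ is even and $C^{j+1,1/2}$. With $f=S(T+U)/r^2$, equation (9) gives
$$\bigl(S(1-N)\bigr)'=2\epsilon r\Bigl(f(r)-\int_0^1t^2f(tr)\,dt\Bigr).$$
Thus $N$ is also even and $C^{j+1,1/2}$, with $N(0)=1$.

An even $C^{j+1,1/2}$ function of $r$ is a polynomial in $r^2$ plus a remainder whose derivatives up to order $j+1$ vanish at $0$. Such a remainder, multiplied by any smooth function of $x/r$, is $C^{j+1,1/2}$ in $x$. Hence the spatial metric and the lapse are $C^{j+1,1/2}$, and the Schauder estimate gives $\Psi\in C^{j+1,1/2}$. Induction on $j$ completes the proof. ∎

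### 3.3 Regularity at a horizon and at infinity

For $r_h\ge0$ put $\nu=1-r_h/r$ and $n=N/\nu$.

**Proposition 2.** *Let $r_h>0$, and let a solution on $(r_h,r_1]$ have $n$ bounded between two positive constants. Then $u$, $m$ and $S$ extend smoothly to $r_h$, with $S(r_h)>0$ and $N'(r_h)>0$.*

*Proof.* Since $m(r_h)=r_h/2$ and $m<r/2$, we have $\int_{r_h}^r(\nu T+U)\le C(r-r_h)$. This gives $\int_{r_h+s}^{r_h+2s}|u'|\le C\sqrt s$. Summing over dyadic $s$ shows that $u$ has a limit at $r_h$.

By (7) the fluxes $SNa'$ and $r^2SN\phi'$ have limits. These vanish, since otherwise $\nu T\ge c/\nu$ would not be integrable. Because $S$ is nondecreasing, (7) then gives $N|u'|\le C(r-r_h)$. So $T$ is bounded and $S(r_h)>0$.

Write $\overline f(r)=\int_0^1f(r_h+t(r-r_h))\,dt$, an operation that preserves $C^j$. Integration of (9) and (7) gives
$$Sn=\overline{S(1-2\epsilon U)},\qquad 2Sn\,a'=r\,\overline{S\nabla_aU},\qquad rSn\,\phi'=\overline{S\nabla_\phi U}.$$
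If $u$ and $S$ are $C^j$ up to $r_h$, then so are $n$ and $u'$, and then $S'$ by (6). Induction proves smoothness. Finally $N'(r_h)=n(r_h)/r_h>0$. ∎

In ingoing Eddington–Finkelstein coordinates all the fields are then smooth at $r_h$, which is a non-degenerate horizon.

Call $\phi_\infty\in V_0$ *admissible* if
$$W(\phi_\infty)=0\quad\text{and}\quad L(a_\infty)\phi_\infty=0\ \text{ for some }a_\infty\in X .$$
For trivial $\mu$ the second condition always holds, with $a_\infty=0$.

**Proposition 3.** *Let a solution on $[r_1,\infty)$ have $N>0$ and bounded $m$. Then $m$ and $S$ have finite limits, $\phi$ tends to an admissible $\phi_\infty$, and $T+U\to0$.*

*Proof.* As $N\to1$, the function $T+U$ is integrable. So $m$ and $S$ converge. By the Cauchy–Schwarz inequality, $a=o(r^{1/2})$ and $\phi=\phi_\infty+o(r^{-1/2})$ for some $\phi_\infty$.

Integrability of $U$ gives $W(\phi_\infty)=0$. It also gives $L(a(r))\phi_\infty\to0$ along a sequence. The affine space $\{L(a)\phi_\infty:a\in X\}$ is closed, so it contains $0$.

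A smooth $W\ge0$ satisfies $|\nabla W|^2\le CW$ on bounded sets. Hence $|\nabla_aU|\le C\sqrt U$ and $|\nabla_\phi U|\le Cr\sqrt U$. By (7) the derivatives of $U$ and of $S^2N^2T$ are then bounded by $C(T+U)$. Both functions are integrable with integrable derivative, so both tend to $0$. ∎

We normalize $S(\infty)=1$ and call such a solution *asymptotically flat*. Its ADM mass is $m_\infty=m(\infty)$.

## 4 Global solutions

### 4.1 The modified mass

Fix $r_h\ge0$ and an admissible $\phi_\infty$. If $r_h=0$, assume $\mathcal Z\ne\emptyset$, as Proposition 1 requires. Let $\mathcal C$ be the set of $u\in H^1_{\rm loc}(r_h,\infty)$ with
$$E(u)=\int_{r_h}^\infty(\nu T+U)\,dr<\infty,\qquad \phi(r)\to\phi_\infty ,$$
and let $\mathcal E(r_h)=\inf_{\mathcal C}E$. This number does not depend on $\epsilon$.

For $r_h>0$ the constant $(a_\infty,\phi_\infty)$ belongs to $\mathcal C$. If $z\in\mathcal Z$, then for every $r_h\geq0$ so does the function equal to $(z,0)$ for $r\le1$, equal to $(a_\infty,\phi_\infty)$ for $r\ge2$, and linear in between. In that case $\mathcal E(r_h)\le\mathcal E_0:=\mathcal E(0)<\infty$.

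Call $u\in\mathcal C$ *untrapped* if the first equation in (6) has a solution with $m(r_h)=r_h/2$ and $\inf n>0$. Such a $u$ defines time-symmetric initial data of mass $m_\infty(u)$.

Put $\bar m=m-r_h/2$, so that $n=1-2\bar m/(r-r_h)$. For $0<\eta\le\frac14$ let $\chi(n)=\min\{1,\max\{n,\eta\}\}$, and consider
$$\bar m'=f_u(r,\bar m):=\epsilon\bigl(\nu\chi(n)T+U\bigr),\qquad\bar m(r_h)=0.\tag{14}$$
The function $f_u$ is continuous and nonincreasing in $\bar m$, and it is dominated by $\epsilon(\nu T+U)\in L^1$. By Carathéodory's theorem there is a global solution $\bar m_u$.

We need a comparison principle. Let $p$ be nondecreasing, with $p(r_h)=0$ and
$$p(t)-p(s)\ge\int_s^tf_u(r,p(r))\,dr\qquad(r_h\le s<t).\tag{15}$$
Then $\bar m_u\le p$. Indeed, suppose $\bar m_u(t)>p(t)$. There is a maximal interval $(s,t]$ on which $\bar m_u>p$, and $\bar m_u(s)\le p(s)$. On this interval $f_u(r,\bar m_u)\le f_u(r,p)$, and integration gives $\bar m_u(t)\le p(t)$, a contradiction. In particular $\bar m_u$ is unique.

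The modified mass $\mathcal M_\eta(u)=\bar m_u(\infty)$ satisfies
$$\epsilon\eta E(u)\le\mathcal M_\eta(u)\le\epsilon E(u).\tag{16}$$
For an untrapped $u$ and $\eta\le\inf n$ it equals $m_\infty(u)-r_h/2$.

**Proposition 4.** *$\mathcal M_\eta$ attains its minimum on $\mathcal C$ at some $u$ with $|\phi|\le v_0:=\max\{R_0,|\phi_\infty|\}$. If $w\in\mathcal C$ agrees with $u$ on $[r_0,\infty)$, where $r_0>r_h$, then*
$$\bar m_u(r_0)\le\bar m_w(r_0).\tag{17}$$

*Proof.* By (2), the radial retraction of $\phi$ onto the ball of radius $v_0$ increases neither $T$ nor $U$. By comparison it does not increase $\mathcal M_\eta$. So take a minimizing sequence $u_j$ with $|\phi_j|\le v_0$.

By (16) and Lemma 1 this sequence is bounded in $H^1_{\rm loc}$. A subsequence converges to some $u$, weakly in $H^1_{\rm loc}$ and locally uniformly, and $E(u)<\infty$. For $r\ge2r_h$ we have $|\phi_j-\phi_\infty|^2\le4E(u_j)/r$. Hence $u\in\mathcal C$.

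By Helly's theorem we may also assume that $\bar m_{u_j}\to p$ pointwise. The weights $\chi(n_j)$ then converge pointwise and boundedly, so $\chi(n_j)^{1/2}u_j'$ converges weakly in $L^2_{\rm loc}$. Lower semicontinuity of the norm gives (15) for $s>r_h$, and monotone convergence gives it for $s=r_h$. Therefore
$$\mathcal M_\eta(u)\le p(\infty)\le\inf\mathcal M_\eta .$$

On $[r_0,\infty)$ the functions $\bar m_u$ and $\bar m_w$ solve the same equation. Its Lipschitz constant $2\epsilon T/r$ is integrable there. A strict inequality $\bar m_w(r_0)<\bar m_u(r_0)$ would thus persist in the limit $r\to\infty$, contradicting minimality. ∎

Inequality (17) is the optimality principle of control theory. Both estimates in the next subsection rest on it.

### 4.2 Exclusion of further horizons

Let $u$ be the minimizer and write $\bar m=\bar m_u$.

**Proposition 5.** *If $r_h>0$, then $\bar m/\nu$ is nondecreasing. Consequently $n\ge1-2\mathcal M_\eta(u)/r$.*

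*Proof.* Apply (17) to the function equal to the constant $u(r)$ on $(r_h,r]$. Estimating each of the three terms of $U$ gives, for almost every $r$,
$$\bar m(r)\le\epsilon\int_{r_h}^rU(s,u(r))\,ds\le\epsilon\,\frac{r(r-r_h)}{r_h}\,U(r,u(r))\le\frac{r(r-r_h)}{r_h}\,\bar m'(r).$$
This says that $(\bar m/\nu)'\ge0$. Finally, $1-n=2\bar m/(r\nu)$. ∎

**Proposition 6.** *Let $\mathcal Z\ne\emptyset$. There is $\epsilon_0>0$, independent of $r_h$ and $\eta$, such that $n>\frac12$ on $(r_h,\infty)$ whenever $\epsilon\le\epsilon_0$.*

*Proof.* All constants below are independent of $\epsilon$, $r_h$ and $\eta$. Put $y=1-n=2\bar m/(r-r_h)$. It suffices to show that $y<\frac14$ for all $r\ge2r_h$ with $r>0$. For $r_h<r<2r_h$, Proposition 5 then gives $y(r)\le2r_hy(2r_h)/r<\frac12$.

Suppose that this fails. Since $y\to0$ at infinity, there is a largest $r_0$ with $y(r_0)=\frac14$, and $r_0\ge2r_h$. With $l=r_0-r_h$, inequality (16) gives
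$$\bar m(r_0)=l/8,\qquad r_0\le2l\le16\epsilon\mathcal E_0 .$$
For $r>r_0$ we have $\bar m(r)-\bar m(r_0)<(r-r_0)/8$. As $\bar m'\ge\epsilon U$ and $U$ is continuous, it follows that $\epsilon U(r_0)\le\frac18$. Hence
$$\epsilon|\hat F(a(r_0))|^2\le r_0^2/4,\qquad|\hat F(a(r_0))|\le8\mathcal E_0\sqrt\epsilon .\tag{18}$$

Write $a(r_0)=z+b$, where $z$ is a nearest point of $\mathcal Z$. Then $b\perp[\mathfrak z,z]$, because $\mathcal Z$ is $Z$-invariant. For small $\epsilon$, Lemma 1 and (18) give $|b|\le d_0$, and then $|b|\le C\sqrt\epsilon$.

Let $w=u$ for $r\ge r_0$, and
$$w=\bigl(z+s^2b,\ s\,\phi(r_0)\bigr),\qquad s=r/r_0,\qquad\text{for }r_h<r\le r_0 .$$
Since $|\phi(r_0)|\le v_0$, the Higgs terms contribute $O(\epsilon)$ to $\epsilon T$ and to $\epsilon U$. For the gauge terms we use (18) and the third part of Lemma 1. The result is
$$\epsilon T_w\le\tfrac14s^2+C\sqrt\epsilon,\qquad\epsilon U_w\le\tfrac18s^2+C\sqrt\epsilon .$$
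For small $\epsilon$ we therefore have, on $(r_h,r_0)$,
$$\bar m_w'\le\tfrac14\nu\chi(n_w)s^2+\tfrac18s^2+10^{-3}.\tag{19}$$

A direct calculation gives
$$\int_{r_h}^{r_0}\bigl(\tfrac14\nu+\tfrac18\bigr)s^2\,dr=\frac l8=\bar m(r_0).$$
So without the factor $\chi(n_w)$ the comparison would be exactly borderline. The gravitational field of $w$ supplies the necessary gain.

By (17), $\bar m_w(r_0)\ge l/8$, and by (19), $\bar m_w'\le\frac12$. On the interval $[r_0-l/8,r_0]$ we thus have $\bar m_w\ge l/16$, and so $\chi(n_w)\le\frac78$. On the same interval
$$\nu s^2=s(s-r_h/r_0)\ge\tfrac78\cdot\tfrac38 .$$
Integration of (19) now gives
$$\bar m_w(r_0)\le\frac l8-\frac14\cdot\frac18\cdot\frac{21}{64}\cdot\frac l8+10^{-3}l<\frac l8 ,$$
because $21/16384>10^{-3}$. This contradicts (17). ∎

### 4.3 Existence of solitons and black holes

**Proposition 7.** *Suppose that the minimizer has $\inf n>\eta$, and put $S=\exp(-2\epsilon\int_r^\infty T(s)s^{-1}ds)$. Then $(u,m,S)$ is a smooth solution of (6)–(8) on $(r_h,\infty)$.*

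*Proof.* Consider variations $u_t$ that change $T$ and $U$ only in a compact interval. For small $t$ the bounds $\eta<n\le1$ persist, so (14) is the linear equation $m'=\epsilon(NT+U)$. Differentiating it at $t=0$ gives $(S\dot m)'=\epsilon S(N\dot T+\dot U)$. By minimality,
$$\int S(N\dot T+\dot U)\,dr=0 .$$
Compactly supported variations give (7) in the weak sense. Since $SN$ is continuous and positive, $u$ is $C^1$. Then (6) and (7) show that $u$, $m$ and $S$ are smooth.

Now let $\xi\in\mathfrak z$. Let $\zeta$ be a smooth function that is constant near $r_h$ and zero for large $r$. Take $u_t=e^{t\zeta(r)\xi}u$. Then $\dot U=0$ and $\dot T=\zeta'\gamma(\xi)$. As $\zeta'$ is an arbitrary test function, $\gamma(\xi)=0$. ∎

To decide when the solution is non-abelian we use
$$Q=\min\{|\hat F(a)|:\ a\in X,\ L(a)\phi_\infty=0\}.$$
The minimum exists by Lemma 1. It vanishes exactly when $\phi_\infty$ has spin zero for some $z\in\mathcal Z$.

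**Theorem 2.** *Let $G$ be any compact Lie group, $V$ any finite-dimensional orthogonal representation, and $\lambda$, $\mu$ any symmetry data. Let $W$ be invariant under $G$ and $\mu(K)$ and satisfy (2). The limit $\phi_\infty$ of the Higgs field of an asymptotically flat solution is necessarily admissible.*

*Conversely, let $\phi_\infty$ be admissible, and assume one of the following.*

* *(a) $\lambda$ extends to $SU(2)$, $\epsilon\le\epsilon_0$, and $r_h\ge0$ is arbitrary. Here $\epsilon_0>0$ depends on the data above and on $\phi_\infty$, but not on $r_h$.*
* *(b) $r_h>0$, and either $2\epsilon\mathcal E(r_h)<r_h$ or some untrapped element of $\mathcal C$ has mass less than $r_h$.*

*Then the EYMH equations have a smooth, static, spherically symmetric, asymptotically flat solution with $\phi\to\phi_\infty$ and with the following properties.*

1. *It has a regular centre if $r_h=0$, and a non-degenerate horizon of radius $r_h$ otherwise. Moreover $N>0$ for $r>r_h$.*
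2. *It has the least ADM mass among all untrapped elements of $\mathcal C$, and $m_\infty\le r_h/2+\epsilon\mathcal E(r_h)$.*
3. *If $r_h>0$, then*
$$N\ge\Bigl(1-\frac{r_h}r\Bigr)\Bigl(1-\frac{2m_\infty-r_h}r\Bigr).$$
4. *If $2r_h\mathcal E(r_h)<Q^2$, then $a$ is not constant. In case (a) with $Q>0$ this holds for $r_h=0$ and whenever $2r_h\mathcal E_0<Q^2$.*

*Proof.* The necessity statement is Proposition 3.

In case (a), Proposition 6 gives $n>\frac12$ for the minimizers $u_\eta$ of all the $\mathcal M_\eta$. In case (b) there is $\beta<1$ with $2\min\mathcal M_\eta\le\beta r_h$ for all small $\eta$, and Proposition 5 gives $n\ge1-\beta$.

In both cases there is therefore $\eta_0>0$ such that every $u_\eta$ with $\eta\le\eta_0$ has $\inf n>\eta_0$. Its modified mass is then the same for all parameters up to $\eta_0$. Hence $\min\mathcal M_\eta$ does not depend on $\eta\le\eta_0$. Since $m_\infty(w)=r_h/2+\mathcal M_\eta(w)$ for any untrapped $w$ and small $\eta$, the function $u=u_{\eta_0}$ has the minimizing property in 2. The mass bound follows from (16).

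Proposition 7 shows that $u$ solves the field equations. Propositions 1, 2 and 3 give property 1 and asymptotic flatness. Property 3 is Proposition 5.

If $a$ is constant, finiteness of $E$ forces $L(a)\phi_\infty=0$. Then
$$\epsilon\mathcal E(r_h)\ge\mathcal M_{\eta_0}(u)\ge\epsilon\int_{r_h}^\infty\frac{Q^2}{2r^2}\,dr ,$$
which is impossible under the hypothesis of 4. ∎

The right side in property 3 is the Reissner–Nordström function with the same mass and horizon radius. The threshold $m_\infty=r_h$ in (b) is its extremal limit.

For trivial $\mu$, admissibility just says that $\phi_\infty$ is a zero of $W$ with $\rho(\Lambda_3)\phi_\infty=0$. The weight condition found in [1] thus becomes a criterion for global solutions.

Suppose further that $\phi_\infty$ has a component $\psi$ in an adjoint summand of $V$, with $\langle\psi,\Lambda_3\rangle\ne0$. The equation $L(a)\phi_\infty=0$ implies $[a,\psi]=0$, and hence $\langle\hat F(a),\psi\rangle=-\langle\Lambda_3,\psi\rangle$. So
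$$Q\ge|\langle\psi,\Lambda_3\rangle|/|\psi|>0 .$$
Take, for instance, $V=\mathfrak g$ and $W=(|\phi|^2-1)^2$. Every nontrivial homomorphism $SU(2)\to G$, regular or irregular, then gives gravitating monopoles and small hairy black holes at weak coupling. There is one for each unit vector $\phi_\infty\in\mathfrak z$ not orthogonal to $\Lambda_3$. Unless $\phi_\infty$ is a multiple of $\Lambda_3$, the fields do not take their values in any $\mathfrak{su}(2)$ subalgebra containing $\Lambda_3$.

### 4.4 Solutions of odd parity

If $Q=0$, the minimizer in Theorem 2 is the Minkowski or Schwarzschild vacuum. This happens for the doublet. A nontrivial solution can then be obtained from a reflection symmetry.

Assume $W(-\phi)=W(\phi)$. Fix $z_0\in\mathcal Z$, put $g=\exp(\pi z_0)$, and define
$$\sigma(a,\phi)=\bigl(\operatorname{Ad}_ga,\ -e^{\pi L(z_0)}\phi\bigr).$$
We have $\operatorname{Ad}_g\Lambda_3=-\Lambda_3$. It follows that $\sigma$ is an orthogonal involution of $X\times V_0$, that $\hat F(\sigma a)=-\operatorname{Ad}_g\hat F(a)$, and that $|L(\sigma a)\sigma\phi|=|L(a)\phi|$. So $\sigma$ preserves $T$ and $U$. Its fixed space in $V_0$ is the sum of the parts of odd spin with respect to $z_0$.

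**Theorem 3.** *Let $W$ be even, and let $\phi_\infty\ne0$ be admissible and have only components of odd spin with respect to some $z_0\in\mathcal Z$. There are $\epsilon_1,r_1>0$ such that, for all $\epsilon\le\epsilon_1$ and $0\le r_h\le r_1$, there is a smooth asymptotically flat solution with $\phi\to\phi_\infty$ and non-constant $a$ that has property 1 of Theorem 2.*

*Proof.* The affine space $\{a:L(a)\phi_\infty=0\}$ is $\sigma$-invariant. By averaging we may assume that $a_\infty$ is fixed by $\sigma$.

Let $Z_1$ be the identity component of the centralizer of $g$ in $Z$. It is compact and commutes with $\sigma$. Let $\mathcal Z_1$ be the $Z_1$-orbit of $z_0$. The $Z_1$-orbit of $\phi_\infty$ consists of nonzero vectors of odd spin, so $L(z)\phi_\infty\ne0$ for $z\in\mathcal Z_1$. Choose $0<d\le d_0/2$ such that $L(a)\phi_\infty\ne0$ whenever $\operatorname{dist}(a,\mathcal Z_1)\le d$.

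Let $a$ be fixed by $\sigma$. Let $z$ be a nearest point either in $\mathcal Z_1$ or in the $\sigma$-fixed part of $\mathcal Z$. Then $a-z\perp[\xi,z]$ for $\xi\in\mathfrak z$ with $\operatorname{Ad}_g\xi=\xi$, by minimality of the distance. The same holds when $\operatorname{Ad}_g\xi=-\xi$, by parity. So the third part of Lemma 1 applies to $b=a-z$.

Let $\mathcal E_1>0$ be the energy, for $r_h=0$, of the piecewise linear function of section 4.1 built from $z_0$ and $(a_\infty,\phi_\infty)$. Put
$$r_*=\min\{1,d^2/(64\mathcal E_1)\},\qquad r_1=r_*/4,\qquad\eta=\tfrac14 .$$
Minimize $\mathcal M_\eta$ over the $\sigma$-fixed $u\in\mathcal C$ with $\operatorname{dist}(a(r_*),\mathcal Z_1)\le d$. These conditions survive the retraction and the limit in Proposition 4. So there is a minimizer, and it has $\mathcal M_\eta\le\epsilon\mathcal E_1$ and $E\le4\mathcal E_1$.

The side condition holds strictly. On $[r_*/2,r_*]$ we have $\nu\ge\frac12$, so the oscillation of $a$ there is at most $2\sqrt{r_*\mathcal E_1}\le d/4$. Equality in the side condition would give $|\hat F(a)|\ge3d/4$ on this interval. That would imply $E\ge9d^2/(32r_*)\ge18\mathcal E_1$, which is false.

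Inequality (17) holds for $\sigma$-fixed $w$ and $r_0\le r_*$. The proof of Proposition 5 therefore gives monotonicity of $\bar m/\nu$ on $(r_h,r_*]$, which contains $2r_h$ when $r_h>0$. The proof of Proposition 6 applies, with $\mathcal E_1$ in place of $\mathcal E_0$ and with a $\sigma$-fixed nearest point $z$, once $16\epsilon\mathcal E_1\le r_*$. Hence $n>\frac12$ for small $\epsilon$.

Proposition 7, restricted to $\sigma$-fixed variations, gives (7), because both sides of those equations are $\sigma$-fixed. It gives (8) for $\operatorname{Ad}_g\xi=\xi$. For $\operatorname{Ad}_g\xi=-\xi$, equation (8) follows from $\gamma(\operatorname{Ad}_g\xi)=\gamma(\xi)$. Propositions 1–3 now apply as before.

A constant $a$ would satisfy both $L(a)\phi_\infty=0$ and $\operatorname{dist}(a,\mathcal Z_1)\le d$. This contradicts the choice of $d$. ∎

For the doublet take $V=\mathbb H$, $\Lambda_3=\tau_3$, $z_0=\tau_1$, $\mu(k)\phi=\phi k^{-1}$ and the usual quartic potential. The $\sigma$-fixed fields are $a=w(r)\tau_1$ and $\phi=f(r)\tau_3$, with
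$$L(a)\phi=(1+w)f\,\tau_1\tau_3 .$$
A vacuum proportional to $\tau_3$ has spin one, and it is admissible with $a_\infty=-\tau_1$. This is the ansatz of [7]. Theorem 3 thus proves the existence, at weak coupling, of gravitating sphalerons and sphaleron black holes of the kind found there numerically.

## 5 Conclusions

The symmetry reduction of [1] extends to all Higgs fields with an invariant two-point function. At weak coupling, the algebraic conditions that are necessary for a regular centre and for finite mass are also sufficient for a global solution. The structure of the gauge group enters the estimates only through Lemma 1. In particular no reduction to real gauge functions is needed, which is why irregular actions cause no additional difficulty.

Several questions remain. The constant $\epsilon_0$ is not optimal, although some upper bound on the coupling is expected from the numerical results [5,6]. We have not proved uniqueness of the minimizer. Since the zeros of $W$ may be arbitrarily degenerate, we have established only the fall-off in Proposition 3, and not convergence of $a$ at infinity. Electric fields and a cosmological constant have not been considered.
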